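\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Precision-Welfare Tradeoffs in Deterministic Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\emph{It is better to be vaguely right than exactly wrong.}\\
\hspace*{\fill} -- Carveth Read
\end{quote}

\begin{abstract}
In a combinatorial auction with $m$ items and arbitrary complementarities, polynomial communication suffices to approximate welfare within $O(\sqrt m)$, and the exponent cannot be improved. Truthful mechanisms have reached this bound only by randomizing. The best published deterministic ratio is $O(m/\log m)$, and it is obtained by restricting the bundles on which agents bid. We show that a mild restriction on the \emph{numbers} they bid closes the gap. We give a deterministic mechanism with polynomial communication that is truthful for all monotone valuations and has ratio $O(\sqrt m)$ whenever no value lies within one percent above a term of a fixed geometric sequence. The same ratio holds for values with a constant number of significant bits, and for multi-minded agents with one arbitrary private value. On explicit XOR bids the mechanism runs in polynomial time. For unrestricted values it gives ratio $O(\sqrt m/\delta)$ if deviations that gain a $\delta$ fraction of an agent's value are tolerated. Ratio $O(\sqrt m)$ with exact truthfulness and unrestricted values remains open.
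\end{abstract}

\section{Introduction}

A designer who cannot elicit complete valuations must decide what to give up. D\"utting, Fischer, and Parkes~\cite{DFP}, building on Milgrom~\cite{Mil}, studied this decision as a tradeoff between simplicity and expressiveness. For combinatorial auctions with incomplete information they restrict bids to a family $\Sigma$ of bundles and apply the VCG mechanism to these bids. Incentives survive this restriction, but much of the welfare does not. The question behind their analysis is how much welfare any mechanism can retain if it communicates little and honest behavior is an ex-post equilibrium.

For $m$ items and general monotone valuations, two answers are known. Without incentives, ratio $O(\sqrt m)$ is achievable, and ratio $m^{1/2-\gamma}$ requires exponential communication for every fixed $\gamma>0$~\cite{Nis}. With incentives and randomization, $O(\sqrt m)$ is still achievable~\cite{LS,DNS}. For deterministic mechanisms the record is $O(m/\log m)$, due to Qiu and Weinberg~\cite{QW}, whose mechanism again applies VCG to a restricted range. Closing this gap is a central open problem of the area~\cite{RTWZ,Qiu}.

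\paragraph{Our Contribution}
We close the gap under an assumption on the precision of values. We place no restriction on which bundles an agent wants, on complementarities, or on the scale of values. Our main result, Theorem~\ref{thm:main}, is a single deterministic mechanism with polynomial communication that is exactly truthful for all monotone valuations. Its approximation ratio is
\begin{itemize}
\item $O(\sqrt m/\eta)$ if values avoid one interval of relative length $\eta$ in every doubling,
\item $O(2^b\sqrt m)$ if values have $b$ significant bits, and
\item $O(\sqrt m)$ if each agent has one arbitrary value for any of a private family of bundles.
\end{itemize}
For constant $\eta$ and $b$, all three bounds have the best exponent possible even for algorithms that ignore incentives. To our knowledge, no published deterministic truthful mechanism improves on $O(m/\log m)$ for any of these classes. For agents who submit explicit lists of bundles, ours is a polynomial-time sealed-bid auction with dominant strategies. We do not obtain a welfare guarantee for all valuations together with exact truthfulness. Section~\ref{sec:precision} identifies the one step that uses the assumption.

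The difficulty is to choose between serving one large agent and selling to many small ones at a posted price. Randomized mechanisms toss a coin. A deterministic mechanism must let each agent's prices depend on the other agents' reports, and near the point of transition different agents then see different regimes. Our mechanism runs a second sale during each transition, around the bundle of the large agent. Two devices keep this feasible. Bundles of different sizes make their transitions at slightly different points, so that only one bundle has to be set aside at a time. The second sale also visits the agents in circular order, starting after the large agent. Its buyers then cannot influence what that agent would buy if she declined her large bundle.

\paragraph{Related Work}
Lehmann, O'Callaghan, and Shoham~\cite{LOS} achieve $O(\sqrt m)$ deterministically for single-minded agents. Babaioff, Lavi, and Pavlov~\cite{BLP} consider agents with a single value for many private bundles, and agents whose positive values are close to each other. They use a different solution concept, implementation in undominated strategies, and lose a further factor polylogarithmic in the largest value. Bartal, Gonen, and Nisan~\cite{BGN} give deterministic mechanisms for general valuations when every item has at least three copies. Their prices depend on the highest competing bid, and a spare copy absorbs the resulting conflict with the highest bidder. Our second sale replaces that copy.

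The restriction of VCG to a family of bundles goes back to Holzman et al.~\cite{HKMT}. For unrestricted valuations, $\Theta(m/\log m)$ is the best ratio of maximal-in-range mechanisms~\cite{QW} and of deterministic protocols with dominant strategies~\cite{DRV,Qiu}. Our interactive protocol is implemented in ex-post equilibrium, the usual meaning of truthfulness in the communication model.

Several ingredients are borrowed. The split into small and large bundles, and the analysis of a uniform item price, follow~\cite{LOS,DNS}. Using a statistic that no single agent can move by much is the idea behind consensus estimates and cross-checking~\cite{GH,HH}. Aggarwal et al.~\cite{AFG} derandomize auctions for digital goods, where supply is unlimited.

\section{Preliminaries}

There is a set $N=\{1,\dots,n\}$ of agents and a set $G$ of $m$ items. Agent $i$ has a monotone valuation $v_i:2^G\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$, and quasilinear utility. We write $\OPT$ for the maximum of $\sum_i v_i(S_i)$ over disjoint bundles $S_1,\dots,S_n$. The profile obtained from $v$ by replacing $v_j$ with the zero valuation is denoted by $v^j$.

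A mechanism is a protocol together with a prescribed strategy for each valuation. It is \emph{truthful} if these strategies form an ex-post equilibrium. In statements about complexity, values are rationals of at most $L$ bits, and polynomial means polynomial in $n$, $m$, and $L$. An \emph{XOR bid} is a list of bundles with values. It assigns to $S$ the largest value of a listed subset of $S$.

An \emph{offer} is a family of bundles with non-negative prices that includes the empty bundle at price zero. An agent's \emph{response} is a bundle of maximum utility. Ties are broken toward higher value, and then by a fixed rule that selects the empty bundle if the value is zero. An agent with several offers takes the best of her responses by the same criteria.

Let $s=\lceil\sqrt m\,\rceil$. The \emph{mass} $M(I)$ of a set $I$ of agents is the value of the linear program
\[
\max \sum_{i\in I}\sum_{|S|\le s}x_{i,S}\,v_i(S)
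\quad\text{s.t.}\quad
\sum_S x_{i,S}\le1\ \ (i\in I),\qquad
\sum_{i\in I}\sum_{S\ni e}x_{i,S}\le1\ \ (e\in G),\qquad x\ge0 .
\]
Mass is monotone and subadditive in $I$, and $M(\{i\})=\max_{|S|\le s}v_i(S)$. By weak duality,
\begin{equation}\label{eq:dual}
M(I)\le\sum_{i\in I}u_i+\sum_{e\in G}y_e
\end{equation}
for all $u,y\ge0$ such that $u_i+\sum_{e\in S}y_e\ge v_i(S)$ whenever $i\in I$ and $|S|\le s$.

\section{Simplifications}

Restricting the bundles is costly even when all values are $0$ or $1$. The following observation is folklore, and is proved in Appendix~\ref{app:sigma}.

\begin{proposition}\label{prop:sigma}
Let $\Sigma\subseteq2^G$ with $\emptyset\in\Sigma$, and suppose that $t=\lceil\log_2(m|\Sigma|)\rceil+1\le m$. There are single-minded agents of value $1$ for which $\OPT=\lfloor m/t\rfloor$, while every allocation of members of $\Sigma$ has welfare at most $1$.
\end{proposition}

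We restrict the values instead. Call the numbers $2^f/3$ with $f\in\mathbb Z$ \emph{levels}. For $0<\eta\le1$, a valuation $v$ is \emph{$\eta$-coarse} if at least one of the following holds:
\begin{enumerate}
\item[(C1)] no value $v(S)$ lies in an interval $[h,(1+\eta)h)$ with $h$ a level;
\item[(C2)] every positive value $v(S)$ is at least $\eta\,v(G)$.
\end{enumerate}
Under (C1), values may have any precision outside the excluded intervals. Condition (C2) with $\eta=1$ describes \emph{single-valued} agents.

\begin{theorem}\label{thm:main}
There is a deterministic mechanism with the following properties.
\begin{enumerate}
\item[(i)] For arbitrary monotone valuations it is truthful and individually rational, and its payments are non-negative.
\item[(ii)] It uses polynomial communication. On XOR bids it is a direct mechanism that runs in time polynomial in the input, and truthful bidding is a dominant strategy.
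\item[(iii)] For every $\eta\in(0,1]$ and every profile of $\eta$-coarse valuations, its welfare is at least $\eta\cdot\OPT/(408\lceil\sqrt m\,\rceil)$.
\end{enumerate}
\end{theorem}

The mechanism does not depend on $\eta$. We define it in Section~\ref{sec:mech}, and prove feasibility and the welfare bound in Sections~\ref{sec:feas} and~\ref{sec:welfare}. Appendix~\ref{app:impl} describes the protocol.

\section{A Deterministic Auction}\label{sec:mech}

Set
\[
q=\lceil\log_2(m/s)\rceil,\qquad Q=q+2,\qquad \eps=\frac1{16Q},\qquad K=200s .
\]
Then $\eps\le1/32$. Since $Q\le s+1\le2s$, we also have $3/K\le\eps/2$. For a level $h$ and $k\in\{-1,0,\dots,q\}$, define the \emph{checkpoint}
\[
D(h,k)=Kh\Bigl(1+\frac{k+1}{Q}\Bigr)\in[Kh,2Kh).
\]
Distinct pairs give distinct checkpoints, and consecutive checkpoints differ by a factor of at least $1+1/(2Q)=1+8\eps$. We will use that
\begin{equation}\label{eq:gap}
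1+3\eps<(1+8\eps)(1-3\eps)(1-\eps/2).
\end{equation}

\subsection{Options for a Large Agent}

For $0\le k\le q$, let $B_i^k$ be a most valuable bundle of agent $i$ with at most $2^ks$ items, chosen by a fixed rule. Let
\[
w_i^k=v_i(B_i^k)\qquad\text{and}\qquad \sigma_i=\max_k 2^{-k}w_i^k .
\]
Thus $M(\{i\})=w_i^0\le\sigma_i$. Since $2^qs\ge m$, we have $\sigma_i>0$ unless $v_i$ is zero.

For a level $h$ and $0\le k\le q$, the \emph{option} $(h,k)$ is the right to buy any bundle of at most $2^ks$ items at price $h$. An agent $i$ who exercises it takes $B_i^k$. Its \emph{rate} is the level $\lambda=h/2^k$, and its \emph{deadline} is $D(h,k)$. The option is \emph{open} to $i$ in a set $I\ni i$ if
\[
\sigma_j<\lambda\ \text{ for all } j\in I \text{ with } j<i,
\qquad\text{and}\qquad
\sigma_j<2\lambda\ \text{ for all } j\in I \text{ with } j>i .
\]
It is \emph{live} for $i$ in $I$ if in addition $w_i^k\ge h$, which implies $\sigma_i\ge\lambda$. Let $d(I)$ be the largest deadline of an option that is live for some agent in $I$. We abbreviate
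\[
M=M(N),\qquad d=d(N),\qquad M_j=M(N\setminus\{j\}),\qquad d_j=d(N\setminus\{j\}).
\]

\begin{lemma}\label{lem:leader}
Let $I$ contain an agent with a non-zero valuation.
\begin{enumerate}
\item[(a)] Exactly one agent, the \emph{leader} of $I$, has live options in $I$.
\item[(b)] We have $\sigma_i<2d(I)/K$ for all $i\in I$.
\item[(c)] Suppose that at least two valuations are non-zero. If $\ell$ is the leader of $N$ and $r$ is the leader of $N\setminus\{\ell\}$, then $d_j=d$ for all $j\notin\{\ell,r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that agents $i<j$ have live options of rates $\lambda_i$ and $\lambda_j$. Then $\lambda_i\le\sigma_i<\lambda_j$, so $\lambda_j\ge2\lambda_i$. This contradicts $\lambda_j\le\sigma_j<2\lambda_i$.

Now let $\lambda$ be the largest level that is at most $\max_{i\in I}\sigma_i$. Let $\ell$ be the first agent of $I$ with $\sigma_\ell\ge\lambda$, and let $k$ attain the maximum defining $\sigma_\ell$. The option $(2^k\lambda,k)$ is live for $\ell$, which proves (a). Its deadline is at least $K\lambda$, and every $\sigma_i$ is below $2\lambda$, which proves (b).

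For (c), let $\lambda_r$ be the largest level that is at most $\sigma_r$. By the description of leaders just given, an option of rate $\lambda$ is open to $\ell$ exactly if $\lambda>\lambda_r$, or $\lambda=\lambda_r$ and $\ell<r$. Removing $j\notin\{\ell,r\}$ changes neither $\ell$ nor $r$, so it does not change the live options.
\end{proof}

\subsection{Sales to Small Agents}

A \emph{sale} is specified by a level $h$, a sequence of agents, and a set of withheld items. Call a set of agents \emph{light} if its mass is less than $50sh$. The \emph{block} of the sequence consists of the agents whose predecessors form a light set. It is an initial segment, and it is not light unless the whole sequence is.

The agents in the block are visited in order. As long as fewer than $s$ items have been claimed, the current agent is offered all bundles of at most $s$ items that avoid the withheld items and the earlier claims, at price $12h/s$ per item. Her response is her \emph{claim}. Agents who receive no offer claim nothing.

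A sale is only a calculation. Section~\ref{sec:menus} determines which of its offers are actually made. Three properties are immediate. Claims are pairwise disjoint, and together they contain fewer than $2s$ items. Moreover, the treatment of an agent depends only on the withheld items and on her predecessors.

\begin{lemma}\label{lem:sale}
Consider a sale at level $h$ whose block is not light, and let $\omega$ be the largest $w_i^0$ in the block. Suppose that $\omega\le4h$, and that the withheld set is $X_1\cup X_2$ with $|X_1|\le5s$ and $\omega|X_2|\le2sh$. Then the claims have total value at least $12h$.
\end{lemma}

\begin{proof}
If at least $s$ items are claimed, their prices alone add up to $12h$. Otherwise every agent $i$ in the block receives an offer. Let $u_i$ be the utility of her claim. Let $y_e=12h/s+\omega$ if item $e$ is withheld or claimed, and $y_e=12h/s$ otherwise. A bundle of at most $s$ items either was offered to $i$, or contains a withheld or claimed item. In both cases its value to $i$ is at most $u_i+\sum_{e\in S}y_e$. By~\eqref{eq:dual} and $m\le s^2$,
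\[
50sh\le\sum_iu_i+12sh+4h\cdot6s+2sh .
\]
Hence $\sum_iu_i\ge12sh\ge12h$.
\end{proof}

The \emph{main sale} at level $h$ uses the sequence $1,\dots,n$ and withholds nothing. We denote its block by $P_h$. Note that $P_{h/2}\subseteq P_h$.

Every checkpoint $D(h,k)$ also has a \emph{bridge sale}, which takes place at level $h$. Let $R=N\setminus P_h$, and let $X$ be the set of items claimed in the main sales at levels $h/2$ and $h$. For $k=-1$, the bridge sale visits $R$ in increasing order and withholds $X$. For $k\ge0$ it is defined in three steps.
\begin{enumerate}
\item Call agent $a$ a \emph{candidate} if $\sigma_a\ge h/2^k$. For any agent $a$, let $\pi_a$ list the members of $R\setminus\{a\}$ in the order $a+1,\dots,n,1,\dots,a-1$. The \emph{plain sale} of $a$ has level $h$ and sequence $\pi_a$, and it withholds $X\cup B_a^k$.
\item For an agent $c$, let $Z_c$ be the set of agents $a>c$ such that $c$ lies in the block of $\pi_a$. If $Z_c$ contains a candidate, let $U_c$ be the claim of $c$ in the plain sale of the first candidate in $Z_c$. Otherwise let $U_c=\emptyset$.
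\item Let $c$ be the first candidate in $N$. The bridge sale has sequence $\pi_c$ and withholds $X\cup B_c^k\cup U_c$. If there is no candidate, it makes no offers.
\end{enumerate}
The set $U_c$ is needed because the offers to $c$ herself cannot depend on her being a candidate. She may therefore be treated as a small agent, and $U_c$ is what she would then buy.

\subsection{The Menus}\label{sec:menus}

If all agents other than $j$ have zero valuations, $j$ is offered $G$ for free. Otherwise she receives the following offers.
\begin{enumerate}
\item[(O)] Every option $(h,k)$ that is open to her in $N$ and satisfies $M_j<D(h,k)$.
\item[(M)] Her offer in the main sale at level $h$, provided that
\[
(1+\eps)\max\{Kh,d_j\}\le M_j\le(1-\eps)\,2Kh .
\]
\item[(B)] Her offer in the bridge sale for $D=D(h,k)$, computed on the profile $v^j$, provided that $|M_j-D|\le3\eps D$ and
\[
d_j=D\ \text{ if } k\ge0,\qquad d_j\le D\ \text{ if } k=-1 .
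\]
\end{enumerate}
Each agent takes her best response and pays its price. None of her offers depends on her own valuation. In (O), only the cheapest option for each $k$ matters, and there is a cheapest one because some other agent has $\sigma_i>0$.

If at most one valuation is non-zero, the outcome is feasible and optimal. From now on we assume that at least two valuations are non-zero.

\section{Feasibility}\label{sec:feas}

We first show that agents who take part in a sale have almost the same view of the total mass.

\begin{lemma}\label{lem:views}
If agent $j$ satisfies the condition in (M) or (B), then $M_i\ge(1-\eps/2)M_j$ for all $i$. Moreover, for any two agents, not necessarily distinct:
\begin{enumerate}
\item[(a)] if both satisfy the condition in (M), they do so for the same level;
\item[(b)] if both satisfy the condition in (B), they do so for the same checkpoint;
\item[(c)] if one satisfies it in (M) for $h'$ and the other in (B) for $D(h,k)$, then $h'\in\{h/2,h\}$.
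\end{enumerate}
\end{lemma}

\begin{proof}
Either condition gives $d_j\le M_j/(1-3\eps)\le3M_j/2$. For $i\ne j$, Lemma~\ref{lem:leader}(b) yields $w_i^0<3M_j/K\le\eps M_j/2$. Hence
\[
M_i\ge M(N\setminus\{i,j\})\ge M_j-w_i^0\ge(1-\eps/2)M_j .
\]
For (a), the ranges of mass allowed at different levels are separated by a factor of at least $(1+\eps)/(1-\eps)$, which exceeds $1/(1-\eps/2)$. Part (b) follows from~\eqref{eq:gap}. For (c), let $i$ satisfy the condition in (M). Since $Kh\le D(h,k)\le2Kh/(1+8\eps)$, we obtain
\[
Kh/2<(1-\eps/2)(1-3\eps)Kh\le M_i\le\frac{1+3\eps}{1-\eps/2}\,D(h,k)<2Kh .
\]
Together with $Kh'\le M_i\le2Kh'$, this gives $h/4<h'<2h$.
\end{proof}

Offers in (M) go to agents in $P_{h'}$, and offers in (B) go to agents outside $P_h$. Whether an agent belongs to these sets does not depend on her own valuation. By part~(c), no agent receives both kinds of offer.

The next lemma is the core of the argument. Each agent's bridge offer is computed on a different profile, yet the offers fit into the single bridge sale on $v$.

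\begin{lemma}\label{lem:bridge}
Suppose that agent $j$ satisfies the condition in (B) for $D(h,k)$ and lies in the block of the bridge sale on $v^j$.
\begin{enumerate}
\item[(a)] If $k=-1$, or if $j$ is not the first candidate in $v$, then the bridge sales on $v^j$ and on $v$ make her the same offer, or both make her none.
\item[(b)] Otherwise, what she would claim with her true valuation in the bridge sale on $v^j$ is the set $U_j$ computed on $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $j\in R$, the agents before $j$ do not form a light set. Therefore $P_h$, $R$, and $X$ are the same on $v$ and $v^j$. This settles the case $k=-1$, so let $k\ge0$.

By Lemma~\ref{lem:leader}(b) and $d_j<2Kh$, every $i\ne j$ has $w_i^0<4h$. The set $P_h$ consists of a light set and one more agent. Thus
\[
M(R\setminus\{j\})\ge(1-3\eps)Kh-50sh-4h>100sh+8h ,
\]
and by subadditivity
\begin{equation}\label{eq:cover}
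R\setminus\{j\}\text{ is not covered by two light sets and two further agents.}
\end{equation}
Here the sets may be light on either $v$ or $v^j$, because deleting $j$ from them cannot raise their mass.

(a) The first candidate $c\ne j$ is the same on both profiles. It suffices to show that $U_c$ is the same as well. This is clear if $Z_c$ is empty on both. Otherwise $c\in R$. Fix one of the two profiles on which $Z_c\neq\emptyset$.

For $a>c$, the predecessors of $c$ in $\pi_a$ are the agents after $a$ and the members of $R$ before $c$. This set shrinks as $a$ grows, so $Z_c=\{a_0,\dots,n\}$ for some $a_0>c$. Put
\[
Y=Z_c\cup\{x\in R: x<c\}.
\]
The set $Y\setminus\{a_0\}$ is light, since $a_0\in Z_c$. The predecessors of $j$ in $\pi_c$ also form a light set. If $j$ belonged to $Y$, these predecessors would include every agent strictly between $c$ and $a_0$. The two light sets, together with $c$ and $a_0$, would then cover $R\setminus\{j\}$, contrary to~\eqref{eq:cover}. Hence $j\notin Y$.

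For every $a\ge a_0-1$ with $a>c$, the test for $a\in Z_c$ involves only valuations of agents in $Y$. So $Z_c$ is the same final segment on both profiles. The first candidate in $Z_c$, and the claim of $c$ in that candidate's plain sale, depend only on $X$ and on the valuations in $Y\cup\{c\}$. Therefore $U_c$ is the same on both profiles.

(b) Let $a>j$ be the first candidate on $v^j$. Agent $j$ lies in the block of $\pi_a$, and this does not depend on $v_j$. So on $v$ we have $a\in Z_j$, and $a$ is the first candidate in $Z_j$.

We claim that $Z_a=\emptyset$ on $v^j$. Suppose that $a'\in Z_a$. The predecessors of $a$ in $\pi_{a'}$ form a light set containing all members of $R$ before $a$. The predecessors of $j$ in $\pi_a$ form a light set containing all agents after $a$. This contradicts~\eqref{eq:cover}.

Thus $U_a=\emptyset$ on $v^j$, and the bridge sale on $v^j$ is the plain sale of $a$. The treatment of $j$ in that sale does not depend on $v_j$, and her claim in it is $U_j$ by definition.
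\end{proof}

\begin{proposition}\label{prop:feasible}
On every profile of monotone valuations, the chosen bundles are pairwise disjoint.
\end{proposition}

\begin{proof}
Consider two agents who choose non-empty bundles. An option that is exercised is live in $N$, so by Lemma~\ref{lem:leader}(a) at most one of the two uses (O).

Suppose that $\ell$ exercises the option $(h,k)$, and that $j$ buys under (M) or (B). The option is also live in $N\setminus\{j\}$. With Lemma~\ref{lem:views} we get
\[
d_j\ge D(h,k)>M_\ell\ge(1-\eps/2)M_j .
\]
This rules out the condition in (M), so $j$ satisfies the condition in (B) for some checkpoint $D'$. Then
\[
D(h,k)\le d_j\le D'\le\frac{M_j}{1-3\eps}<\frac{D(h,k)}{(1-3\eps)(1-\eps/2)} ,
\]
and \eqref{eq:gap} forces $D'=D(h,k)$. Because the option is live for $\ell$, she is the first candidate on $v^j$. Her bundle $B_\ell^k$ is therefore withheld from $j$.

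If both agents buy under (M), they take their claims in the same main sale, by Lemma~\ref{lem:views}(a). If one buys under (M) and the other under (B), then by Lemma~\ref{lem:views}(c) the first bundle lies in $X$. This set is withheld from the second agent, and it does not depend on her valuation because she is in $R$.

If both buy under (B), they do so at the same checkpoint, by Lemma~\ref{lem:views}(b). By Lemma~\ref{lem:bridge}, each takes her claim in the bridge sale on $v$, except that the first candidate $c$ takes $U_c$. The claims are disjoint and avoid $U_c$.
\end{proof}

\section{Welfare}\label{sec:welfare}

The following statement does not assume coarseness.

\begin{proposition}\label{prop:welfare}
Let $\ell$ be the leader of $N$. There is a level $h$ with $\OPT\le408sh$ such that either the welfare is at least $4h$, or $\ell$ is offered an option $(h,k)$ with $w_\ell^k\ge h$.
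\end{proposition}

\begin{proof}
In an optimal allocation, bundles of at most $s$ items contribute at most $M$. A larger bundle $S$ satisfies $2^{k-1}s<|S|\le2^ks$ for some $k\ge1$, so its value to agent $i$ is at most $2^k\sigma_i\le2\sigma_i|S|/s$. By Lemma~\ref{lem:leader}(b), the larger bundles contribute at most $(4d/K)(m/s)\le d/50$ in total. Thus
\[
\OPT\le1.02\max\{M,d\},
\]
and it suffices to find a suitable $h$ with $\max\{M,d\}\le2Kh$.

If $M<d$, let $(h,k)$ be the live option with deadline $d$. Then $M_\ell\le M<D(h,k)<2Kh$, so this option is offered to $\ell$.

Now let $M\ge d$, and let $r$ be the leader of $N\setminus\{\ell\}$. By Lemma~\ref{lem:leader}, every $j\notin\{\ell,r\}$ satisfies
\[
d_j=d\qquad\text{and}\qquad M\ge M_j\ge M-2d/K\ge(1-\eps/3)M .
\]
We select a level $h$ and a sale as follows.
\begin{enumerate}
\item If $M<(1+2\eps)d$, write $d=D(h,k)$ and select the bridge sale for this checkpoint. The option $(h,k)$ is live for $\ell$, so $\ell$ is the first candidate.
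\item If $M\ge(1+2\eps)d$ and $|M-Kh|\le2\eps Kh$ for some level $h$, select the bridge sale for $D(h,-1)=Kh$. Here $d\le Kh$.
\item Otherwise $M\ge(1+2\eps)d$ and $(1+2\eps)Kh<M<(1-2\eps)2Kh$ for some level $h$. Select the main sale at level $h$.
\end{enumerate}
In each case $(1-2\eps)Kh\le M\le2Kh$, and every $j\notin\{\ell,r\}$ satisfies the condition in (B) or (M) for the selected sale. Also $w_i^0<2d/K\le4h$ for all $i$.

We apply Lemma~\ref{lem:sale} to the selected sale on $v$. Its sequence omits at most $P_h$ and $\ell$, and so has mass at least $(1-2\eps)Kh-50sh-8h\ge50sh$. Hence its block is not light. In the third case nothing is withheld. In the second we take $X_1=X$ and $X_2=\emptyset$. In the first we take $X_1=X\cup U_\ell$ and $X_2=B_\ell^k$. Then $|X_1|\le5s$. Since $(h,k)$ is open to $\ell$, all other agents have $w_i^0<2h/2^k$, which gives $\omega|X_2|\le2sh$. In all cases the claims have total value at least $12h$.

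Consider an agent $j\notin\{\ell,r\}$ with a non-empty claim. She actually receives the offer on which this claim is based. For a main sale this is immediate. For a bridge sale, replacing $v_j$ by zero changes neither the sequence nor her membership in the block, so Lemma~\ref{lem:bridge}(a) applies. She has no offer from another sale and no live option, so she takes her claim. The claims of $\ell$ and $r$ are worth at most $4h$ each. The welfare is therefore at least $4h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (i) and (ii) follow from Proposition~\ref{prop:feasible} and Appendix~\ref{app:impl}. For (iii), Proposition~\ref{prop:welfare} leaves only the case in which $\ell$ is offered an option $(h,k)$ with $w_\ell^k\ge h$. We show that the bundle she chooses is worth at least $\eta h$.

Under (C1) we have $w_\ell^k\ge(1+\eta)h$. Her utility is then at least $\eta h$, and so is her value. Under (C2), the option gives her non-negative utility and positive value. Ties are broken toward higher value, so her chosen bundle has positive value. This value is at least $\eta\,v_\ell(G)\ge\eta h$.
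\end{proof}

\section{The Role of Precision}\label{sec:precision}

A number has \emph{$b$ significant bits} if it equals $a2^e$ for integers $e$ and $0\le a<2^b$.

\begin{corollary}\label{cor:bits}
The mechanism has ratio $O(2^b\sqrt m)$ on monotone valuations whose values have $b$ significant bits. It has ratio $O(\sqrt m)$ on single-valued valuations.
\end{corollary}

\begin{proof}
Single-valued valuations satisfy (C2) with $\eta=1$. For the first claim, let $x=a2^e$ and $h=2^f/3$ with $h\le x<2h$. Then $e<f$, and $3(x-h)=3a2^e-2^f$ is a multiple of $2^e$. It is non-zero because $3$ does not divide a power of two. Hence $x-h\ge2^e/3>2^{-b}h/3$, so (C1) holds with $\eta=2^{-b}/3$.
\end{proof}

The exponent $1/2$ is optimal in both cases. The communication lower bound of Nisan~\cite{Nis} uses only the values $0$ and $1$. For explicit bids, ratio $m^{1/2-\gamma}$ is NP-hard already for single-minded agents of value $1$, by the reduction from independent set in~\cite{LOS} and the hardness result of~\cite{Zuc}. The corollary also constrains future impossibility results. A lower bound of $m^{1/2+\gamma}$ for deterministic truthful mechanisms must use values with at least $\gamma\log_2m-O(1)$ significant bits.

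Agents with unrestricted values can round them at a small cost in incentives.

\begin{corollary}\label{cor:approx}
Let $0<\delta\le1/2$. For arbitrary monotone valuations there is a deterministic, individually rational mechanism with polynomial communication and ratio $O(\sqrt m/\delta)$ in which a unilateral deviation gains at most $\delta$ times the value of the bundle it obtains.
\end{corollary}

\begin{proof}
Let each agent play according to the valuation $\tilde v$ obtained by rounding every value down to $b=\lceil\log_2(2/\delta)\rceil$ significant bits. Then $\tilde v$ is monotone and $(1-\delta)v\le\tilde v\le v$, so the ratio follows from Corollary~\ref{cor:bits}. If a deviation obtains $S$ at price $p$, then $v(S)-p\le\tilde v(S)-p+\delta v(S)$. By truthfulness, $\tilde v(S)-p$ is at most the utility of the prescribed strategy under $\tilde v$, and hence at most its utility under $v$.
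\end{proof}

Coarseness was used only in the last step of the proof of Theorem~\ref{thm:main}, and only for the leader. If her value exceeds the price of her option by a tiny margin, she may prefer a cheap bundle from a sale. The other agents may have lost their offers because she could afford the option, and then little welfare remains. We claim no welfare guarantee on such profiles, although the mechanism is still feasible and truthful there.

\section{Conclusion and Future Work}

Restricting the bundles and restricting the values have very different costs. A polynomial family of bundles loses a factor $\Omega(m/\log m)$. Excluding a small fraction of the possible values lets a deterministic truthful mechanism match the $O(\sqrt m)$ ratio of the standard algorithms, with arbitrary complementarities and no prior knowledge of scale.

The main remaining question is whether the factor $1/\eta$ can be removed. A positive answer would close the gap for all monotone valuations. A negative answer would separate deterministic from randomized truthful mechanisms, and by Theorem~\ref{thm:main} it would have to rely on finely tuned values.

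\appendix

\section{Proof of Proposition~\ref{prop:sigma}}\label{app:sigma}

Give $\lfloor m/t\rfloor$ agents disjoint desired bundles of size $t$, chosen uniformly at random. A fixed agent's bundle lies inside a fixed set of at most $m/2$ items with probability at most $2^{-t}$. Since $m|\Sigma|2^{-t}<1$, there is a choice for which every member of $\Sigma$ that contains a desired bundle has more than $m/2$ items. No two such sets are disjoint.

\section{Proof of Parts (i) and (ii) of Theorem~\ref{thm:main}}\label{app:impl}

For each agent $j$, the protocol computes her offers by querying only the other agents. It then asks $j$ for her choice. If the chosen bundles overlap, or if some computation fails or exceeds its polynomial bound because of inconsistent answers, nothing is allocated and nothing is charged.

Suppose that all agents other than $j$ follow the protocol. Then $j$'s offers are those of Section~\ref{sec:menus}, whatever she does, and she obtains either an offered bundle at its price or nothing. If she follows the protocol as well, Proposition~\ref{prop:feasible} ensures that she obtains her best response. The prescribed strategies therefore form an ex-post equilibrium. Prices are non-negative and the empty bundle is free, which completes the proof of (i).

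To compute the offers of $j$, the protocol collects $B_i^k$ and $w_i^k$ from all $i\ne j$. These determine $d_j$ and the open options. The number $M_j$ identifies at most one level for (M) and at most one checkpoint for (B). It remains to run a constant number of sales and to determine one set $Z_c$. This takes $O(n)$ responses and $O(n)$ evaluations of the mass.

The mass is evaluated through its dual, as in~\cite{NS}. The dual has at most $n+m$ variables and coefficients of polynomial bit length. Its separation problem is solved by asking each agent for a utility-maximizing bundle of at most $s$ items at given item prices, together with its value. The ellipsoid method therefore finds the exact optimum with polynomially many such queries~\cite{GLS}.

For XOR bids, every query is answered by scanning the submitted list, so the running time is polynomial. Every list defines a monotone valuation, Proposition~\ref{prop:feasible} holds for every profile, and no agent's list affects her own offers. Truthful bidding is thus a dominant strategy.

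\end{document}
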